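\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title{Pressureless incompressible geodesics between arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

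\begin{abstract}
Geodesics for kinetic energy in the space of shapes of fixed volume are potential flows of an incompressible fluid surrounded by vacuum. Liu, Pego and Slep\v{c}ev connected any two bounded open sets of equal volume approximately by a spray of ellipsoidal droplets, with action close to the squared Wasserstein distance, and conjectured that the target can be hit exactly. We show that any two measurable sets of equal volume and finite second moment are connected exactly by a single geodesic with nearly least action. Its pressure vanishes identically, and its particles travel on straight lines without colliding. In fact, for a generic base measure, the generalized Wasserstein geodesic between the two sets is such a flow. If the sets are open, they are also connected exactly, with nearly least action, by a spray of rigid balls.
\end{abstract}

\maketitle

\section{Introduction}

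\subsection{Overview}
Arnold \cite{Arnold} identified ideal incompressible flows with geodesics for kinetic energy. Liu, Pego and Slep\v{c}ev \cite{LPS} developed this idea for a body of fluid that moves in vacuum, when only its initial and final shapes are prescribed. For us, a \emph{shape} is a measurable set $\Omega\subset\R^d$, taken modulo null sets, with $0<|\Omega|<\infty$ and $\int_\Omega|x|^2\,dx<\infty$. The action of a path of shapes transported by a velocity field $v$ is
\begin{equation}
\calA=\int_0^1\!\!\int_{\R^d}\rho|v|^2\,dx\,dt,\qquad \rho_t=\one_{\Omega_t}.
\end{equation}
The smooth critical paths are the solutions of the Euler system
\begin{equation}\label{e:euler}
\D_t\rho+\nabla\cdot(\rho v)=0,\qquad
\D_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla p=0
\end{equation}
for which $v$ is a gradient in $\Omega_t$ and $p=0$ on $\D\Omega_t$ \cite[Section 3.1]{LPS}. The Benamou--Brenier formula \cite{BB} gives $\calA\ge d_W(\Omega_0,\Omega_1)^2$, where $d_W$ is the quadratic Wasserstein distance between the measures $\one_{\Omega_0}dx$ and $\one_{\Omega_1}dx$.

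The basic question is which pairs of shapes are joined by a critical path. An \emph{Euler spray} is a countable disjoint union of smooth solutions, called droplets. Theorem 1.1 of \cite{LPS} says that if $\Omega_0,\Omega_1$ are bounded open sets of equal volume, then some Euler spray of action at most $d_W(\Omega_0,\Omega_1)^2+\eps$ carries $\Omega_0$ to a set within distance $\eps$ of $\Omega_1$ in the $L^\infty$ transport metric. It is conjectured in \cite[Section 7.2]{LPS} that $\Omega_1$ can be reached exactly. Bounded measurable sets are connected exactly in \cite[Theorem 1.3]{LPS} by running infinitely many sprays in succession. The velocities are not matched at the junction times, so those paths need not solve \eqref{e:euler}.

Our purpose is to answer the question for all shapes, with exact endpoints and a single solution of \eqref{e:euler}.

\subsection{Main results}
We need a meaning for potential flow in a set that may have no interior. We use the tangent space of Wasserstein geometry \cite[Section 8.4]{AGS}: $\Tan(\rho)$ is the closure of $\{\nabla\Phi:\Phi\in C_c^\infty(\R^d)\}$ in $L^2(\rho)$.

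\begin{definition}\label{d:geo}
A \emph{geodesic} from $\Omega_0$ to $\Omega_1$ is a distributional solution $(\rho,v,p)$ of \eqref{e:euler} on $\R^d\times[0,1]$, of finite action, such that $\rho_t=\one_{\Omega_t}$ for every $t\in[0,1]$, $p$ is integrable and vanishes outside the fluid, and
\begin{equation}\label{e:tan}
v_t\in\Tan(\rho_t)\qquad\text{for every }t\in(0,1).
\end{equation}
\end{definition}

For smooth paths of bounded domains these are the equations for critical paths stated above. Condition \eqref{e:tan} excludes vortex sheets as well as smooth vorticity.

\textit{Geodesics between arbitrary shapes.}
Given a Borel map $S\colon\Omega_0\to\R^d$, write $S_t=(1-t)\id+tS$. We say that $S$ \emph{generates a pressureless geodesic} if the maps $S_t$, $0\le t\le1$, are all injective on one set of full measure in $\Omega_0$, and
\begin{equation}\label{e:gen}
\rho_t=(S_t)_\sharp\one_{\Omega_0},\qquad v_t\circ S_t=S-\id,\qquad p\equiv0
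\end{equation}
define a geodesic.

\begin{theorem}\label{t:main}
Let $\Omega_0,\Omega_1$ be any two shapes of equal volume in $\R^d$, $d\ge1$, and let $\eps>0$. Then some map $S$ generates a pressureless geodesic from $\Omega_0$ to $\Omega_1$ whose action satisfies
\[
\calA\le d_W(\Omega_0,\Omega_1)^2+\eps .
\]
\end{theorem}

The term $\eps$ cannot be dropped when $d\ge2$. By \cite[Theorem 1.4]{LPS}, the infimum of the action is not attained even for a ball and a nonspherical ellipsoid.

\textit{Generic base measures.}
Let $\calP$ be the space of measures on $\R^d$ with mass $|\Omega_0|$ and finite second moment. It is complete in the metric $d_W$. For $\nu\in\calP$ let $G_i^\nu$ be the Brenier map from $\Omega_i$ to $\nu$. When both maps are injective off null sets, put
\[
S^\nu=(G_1^\nu)^{-1}\circ G_0^\nu .
\]
The path $(S^\nu_t)_\sharp\one_{\Omega_0}$ is the \emph{generalized geodesic with base $\nu$} of Ambrosio, Gigli and Savar\'e \cite[Section 9.2]{AGS}. The base $\nu=\one_{\Omega_0}dx$ gives the Wasserstein geodesic, which is usually compressible. In the sense of Baire category, compressibility is the exception.

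\begin{theorem}\label{t:generic}
Let $\Omega_0,\Omega_1$ be shapes of equal volume. For every $\nu$ in a dense $G_\delta$ subset of $\calP$, the map $S^\nu$ is defined and generates a pressureless geodesic from $\Omega_0$ to $\Omega_1$.
\end{theorem}

The base measure is useful because it can be varied freely without disturbing the endpoints or causing collisions. To prove the theorem, we collapse small pieces of a given base to atoms. This divides most of the fluid into portions that look, at each end, like boxes. We then split the atoms so as to cut up the boxes. One way of cutting makes most of the fluid move rigidly, which leads to incompressibility. Another surrounds it by thin plates of vacuum, which leads to \eqref{e:tan}.

\textit{Sprays of rigid balls.}
An Euler spray begins and ends at open sets, up to null sets. This is the only restriction, even if the droplets are not allowed to deform.

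\begin{theorem}\label{t:balls}
Let $\Omega_0,\Omega_1$ be open shapes of equal volume and let $\eps>0$. There are closed balls $B_j\subset\Omega_0$ and vectors $b_j$, $j\in\mathbb N$, with $B_j+b_j\subset\Omega_1$, such that:
\begin{itemize}
\item[(a)] for every $t\in[0,1]$ the balls $B_j+tb_j$ are pairwise disjoint;
\item[(b)] they cover almost all of $\Omega_0$ at $t=0$ and almost all of $\Omega_1$ at $t=1$;
\item[(c)] $\sum_j|B_j||b_j|^2\le d_W(\Omega_0,\Omega_1)^2+\eps$.
\end{itemize}
\end{theorem}

A translating ball is a smooth droplet, with potential $b_j\cdot x-\frac12t|b_j|^2$ and pressure zero. So Theorem~\ref{t:balls} contains the conjecture of \cite{LPS}.

\textit{Shapes of different volume.}
Section 8 of \cite{LPS}, following Schmitzer and Schn\"orr \cite{SS}, considers paths of uniform probability measures $\calU_\Omega=|\Omega|^{-1}\one_\Omega$ of varying volume. The infimum of the action is computed there, but the paths used are again concatenations. We obtain geodesics in this setting too.

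\begin{corollary}\label{c:vol}
For any two shapes $\Omega_0,\Omega_1$ and any $\eps>0$, there is a solution of \eqref{e:euler} and \eqref{e:tan} with $p\equiv0$ and $\rho_t=\calU_{\Omega_t}$, $0\le t\le1$, whose action is at most $d_W(\calU_{\Omega_0},\calU_{\Omega_1})^2+\eps$.
\end{corollary}

Theorems~\ref{t:main} and \ref{t:balls} use different flows. Those of Theorem~\ref{t:balls} are potential in each droplet, as a spray must be, but we do not assert \eqref{e:tan} for them. We also do not know whether, for $d\ge2$ and shapes that are not open, the map $S$ in Theorem~\ref{t:main} can be a translation on each of countably many measurable pieces.

\subsection{Related work on collision-free transport}
After \cite{LPS}, the closest work is that of Liu and Pego \cite{LP}. They classify the ways in which a convex body can break into rigid pieces under the gradient of a convex potential. Those flows are optimal transports, so they reach only special targets. The pieces in Theorem~\ref{t:balls} are allowed to slide past each other. Wilson \cite{Wilson} showed that equidecompositions can be realized by continuous disjoint motions, but his pieces need not be measurable and their velocities need not be constant.

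Cutting two measures repeatedly by parallel hyperplanes is the matching scheme of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Nurbekyan, Iannantuono and Oberman \cite{NIO} observed that it yields collision-free maps. Our way of obtaining such cuts from Brenier maps is a discrete relative of the limit theorem of Carlier, Galichon and Santambrogio \cite{CGS}. The duality estimate in Lemma~\ref{l:collapse} adapts a standard argument for the stability of optimal maps; see \cite{Gigli}. The use of Baire category and semicontinuous defects follows the theory of differential inclusions \cite{DM}, which De Lellis and Sz\'ekelyhidi \cite{DS} applied to the Euler equations.

\subsection{Plan}
Section~\ref{s:prelim} collects facts about generalized geodesics. Section~\ref{s:boxes} describes the two ways of cutting a pair of boxes. Theorem~\ref{t:balls} is proved in Section~\ref{s:balls}, Theorems~\ref{t:main} and \ref{t:generic} in Section~\ref{s:generic}, and Corollary~\ref{c:vol} in Section~\ref{s:vol}.

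\section{Preliminaries: generalized geodesics between shapes}\label{s:prelim}

Fix shapes $\Omega_0,\Omega_1$ of volume $m$, and let $\mu_i=\one_{\Omega_i}dx$. Let $\Pi$ be the set of couplings of $\mu_0$ and $\mu_1$. For a coupling $\pi$ we write
\[
x_t=(1-t)x_0+tx_1,\qquad \rho^\pi_t=(x_t)_\sharp\pi .
\]
The set $\Pi$ is weakly compact. Because the marginals are fixed, weak convergence in $\Pi$ is the same as convergence in $d_W$, and
\begin{equation}\label{e:cont}
(\pi,f_0,f_1)\longmapsto\int|f_0(x_0)-f_1(x_1)|^2\,d\pi
\end{equation}
is continuous on $\Pi\times L^2(\mu_0)\times L^2(\mu_1)$. (Approximate $f_i$ by bounded continuous functions.)

\subsection{Couplings over a base measure}
Let $\nu\in\calP$. By Brenier's theorem \cite[Theorem 2.12]{V03}, there is an a.e.\ unique gradient $G_i=G_i^\nu=\nabla\psi_i$ of a lower semicontinuous convex function that pushes $\mu_i$ to $\nu$. It maximizes $\int x\cdot G\,d\mu_i$ among maps $G$ that push $\mu_i$ to $\nu$. The Legendre transform $\varphi_i=\psi_i^*$ lies in $L^1(\nu)$, and $x\in\D\varphi_i(G_i(x))$ for a.e.\ $x\in\Omega_i$. If $\nu$ is absolutely continuous, then $\nabla\varphi_i\circ G_i=\id$ a.e. The map $\nu\mapsto G_i^\nu$ is continuous from $\calP$ to $L^2(\mu_i)$ \cite[Corollary 5.23]{V09}.

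Define
\[
\Gamma(\nu)=\{\pi\in\Pi:\ G_0(x_0)=G_1(x_1)\ \ \pi\text{-a.e.}\}.
\]
We call the common value the \emph{label} of the particle $(x_0,x_1)$. The set $\Gamma(\nu)$ is nonempty, as one sees by coupling the conditional measures over each label. By \eqref{e:cont}, $\Gamma$ has closed graph. The triangle inequality gives, for $\pi\in\Gamma(\nu)$,
\begin{equation}\label{e:cost}
\Bigl(\int|x_1-x_0|^2d\pi\Bigr)^{1/2}\le d_W(\mu_0,\nu)+d_W(\nu,\mu_1)\le d_W(\Omega_0,\Omega_1)+2d_W(\mu_0,\nu).
\end{equation}

If $y$ is an atom of $\nu$, its \emph{cell} is the pair of sets $E^i_y=\Omega_i\cap G_i^{-1}(y)$, $i=0,1$. The interior $W^i_y$ of $\D\varphi_i(y)$ is convex, and $E_y^i=\Omega_i\cap W_y^i$ up to a null set. Put $W_y(t)=(1-t)W_y^0+tW_y^1$. If $x\in W^i_y$ and $x'\in\D\varphi_i(z)$ with $z\ne y$, then $(x-x')\cdot(y-z)>0$, by monotonicity and because $W_y^i$ is open. Hence
\begin{equation}\label{e:sep}
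W_y(t)\cap\bigl((1-t)\D\varphi_0(z)+t\,\D\varphi_1(z)\bigr)=\emptyset\qquad(z\ne y,\ 0\le t\le1).
\end{equation}
Thus the sets $W_y(t)$ for different atoms are disjoint, and almost no particle with another label ever enters $W_y(t)$.

Let $\calP_0$ be the set of $\nu$ for which there are Borel maps $h_i$ with $h_i\circ G_i=\id$ $\mu_i$-a.e., $i=0,1$. It contains all absolutely continuous $\nu$.

\begin{lemma}\label{l:P0}
The set $\calP_0$ is a dense $G_\delta$ in $\calP$. For $\nu\in\calP_0$, the only element of $\Gamma(\nu)$ is $\pi_\nu=(\id,S^\nu)_\sharp\mu_0$, where $S^\nu=h_1\circ G_0$, and it depends continuously on $\nu$. The maps $S_t^\nu$, $0\le t\le1$, are all injective on one Borel set of full measure in $\Omega_0$.
\end{lemma}

\begin{proof}
The quantity $\sum_i\inf_{h\in C_b}\int|x-h(G_i^\nu(x))|^2d\mu_i$ is upper semicontinuous in $\nu$, and its zero set is $\calP_0$. So $\calP_0$ is a $G_\delta$. It is dense because absolutely continuous measures are dense. For $\pi\in\Gamma(\nu)$ we have $x_1=h_1(G_1(x_1))=S^\nu(x_0)$ a.e. Continuity follows from the closed graph of $\Gamma$ and the compactness of $\Pi$.

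Restrict to those $x$ for which $h_0(G_0(x))=x$, $\psi_0$ is differentiable at $x$, and $\psi_1$ is differentiable at $S^\nu(x)$ with gradient $G_0(x)$. Distinct such points $x,x'$ have distinct labels $z,z'$. We have $(x-x')\cdot(z-z')>0$, since equality would give $z'\in\D\psi_0(x)$. In the same way $(S^\nu(x)-S^\nu(x'))\cdot(z-z')>0$. Hence $S^\nu_t(x)\ne S^\nu_t(x')$.
\end{proof}

\subsection{Regular base measures}
Call $\nu$ \emph{regular} if $\psi_0$ can be taken smooth on $\R^d$, with $cI\le D^2\psi_0\le c^{-1}I$ for some $c>0$. Regular measures are dense in $\calP$. Indeed, for a finitely supported measure $\psi_0$ is a maximum of finitely many affine functions, and we may mollify it and add a small multiple of $|x|^2$.

A regular $\nu$ has a bounded density $f$, and $\varphi_0$ obeys the same bounds as $\psi_0$. We use two standard facts. First, a convex function is twice differentiable a.e.\ in the interior of its domain, in the strong sense of \eqref{e:alex} below \cite{Mignot}. Second, if the gradient of a convex $\varphi$ pushes a density $f$ to a density $g$, then $f=g(\nabla\varphi)\det D^2\varphi$ a.e.\ on $\{f>0\}$ \cite[Theorem 4.4]{McCann}. It follows that $\nu$-a.e.\ $z$ is \emph{good}, meaning that $z$ is a Lebesgue point of $f$, both $\varphi_i$ are finite near $z$, and there are positive definite matrices $M_i=M_i(z)$ with
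\begin{gather}
\sup_{q\in\D\varphi_i(y)}|q-\nabla\varphi_i(z)-M_i(y-z)|=o(|y-z|),\label{e:alex}\\
\det M_0=\det M_1=f(z).\label{e:MA}
\end{gather}
Put $\varphi_t=(1-t)\varphi_0+t\varphi_1$.

\begin{lemma}\label{l:regular}
Let $\nu$ be regular and $0<\tau<\frac12$.
\begin{itemize}
\item[(a)] $\rho_t^{\pi_\nu}\le1$ for all $t\in[0,1]$.
\item[(b)] There are vector fields $u_t$ on $\R^d$, uniformly Lipschitz for $\tau\le t\le1-\tau$, such that $u_t(x_t)=x_1-x_0$ $\pi_\nu$-a.e.
\item[(c)] If $z$ is good and $M_0(z)=M_1(z)$, then $u_t(x)-u_t(\nabla\varphi_t(z))=o(|x-\nabla\varphi_t(z)|)$, uniformly for these $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t<1$ the function $\varphi_t$ is uniformly convex. So $\D\varphi_t=(1-t)\nabla\varphi_0+t\,\D\varphi_1$ has an inverse $Z_t$ defined on all of $\R^d$, with Lipschitz constant at most $1/((1-t)c)$. In particular $\rho_t^{\pi_\nu}=(\nabla\varphi_t)_\sharp\nu$ is absolutely continuous. Its density at $\nabla\varphi_t(z)$ is $f(z)/\det((1-t)M_0+tM_1)$. This is at most $1$ by \eqref{e:MA} and the concavity of $\log\det$, which proves (a).

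Set $u_t(x)=\bigl(x-\nabla\varphi_0(Z_t(x))\bigr)/t$. If $x=(1-t)\nabla\varphi_0(y)+tq$ with $q\in\D\varphi_1(y)$, then $u_t(x)=q-\nabla\varphi_0(y)$. This gives (b), and with \eqref{e:alex} it gives (c).
\end{proof}

Let $\calZ$ be the closure of $\{(\nu,\pi_\nu):\nu\text{ regular}\}$ in $\calP\times\Pi$. Every $\nu\in\calP$ occurs in some pair of $\calZ$, by compactness of $\Pi$. Moreover,
\begin{equation}\label{e:Z}
(\nu,\pi)\in\calZ\quad\Longrightarrow\quad\pi\in\Gamma(\nu)\ \text{ and }\ \rho_t^\pi\le1\text{ for all }t\in[0,1].
\end{equation}
In particular $\rho_t^{\pi_\nu}\le1$ for every $\nu\in\calP_0$.

\section{Dissections of pairs of boxes}\label{s:boxes}

\subsection{Cells and cuts}
In general, a \emph{cell} is a pair $(E,F)$ of sets of the same finite positive volume, which we call the volume of the cell. Its \emph{tube} at time $t$ is $(1-t)E+tF$. The \emph{cut} with normal $\omega\ne0$ and fraction $\theta\in(0,1)$ replaces $(E,F)$ by the two cells
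\[
\bigl(E\cap\{x\cdot\omega<a\},\,F\cap\{x\cdot\omega<a'\}\bigr),\qquad
\bigl(E\cap\{x\cdot\omega>a\},\,F\cap\{x\cdot\omega>a'\}\bigr),
\]
where $a,a'$ are chosen so that the first has volume $\theta|E|$. A \emph{dissection} is the result of finitely many successive cuts. A coupling \emph{respects} it if $\one_{E'}(x_0)=\one_{F'}(x_1)$ a.e.\ for each of its cells $(E',F')$.

We record three elementary properties.
\begin{itemize}
\item At each time $t\in[0,1]$, the tubes of a dissection are pairwise disjoint and lie in the original tube.
\item Cuts are carried to cuts if we apply one invertible linear map to both sets, or translate either set.
\item For fixed $\omega$ and $\theta$, the new cells depend continuously on $(E,F)$ in $L^1$.
\end{itemize}
The last holds because the sets $E\cap\{x\cdot\omega<a\}$ increase with $a$, so the $L^1$ distance between two of them is the difference of their volumes.

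A \emph{box} is a product of bounded open intervals in some orthonormal coordinates.

\subsection{Rigid dissections}
Call a cell \emph{rigid} if it has the form $(R,R+b)$ with $R$ a box. Its tube is $R+tb$.

\begin{lemma}\label{l:rigid}
Let $(E,F)$ be a cell with $E,F$ open, and let $\delta>0$. There is a dissection whose rigid cells have total volume at least $|E|-\delta$.
\end{lemma}

\begin{proof}
1. Fix orthonormal coordinates and a fine grid of cubes. Select finitely many open grid cubes inside $E$, and finitely many inside $F$, that fill almost the whole volume of each. Take in turn the hyperplanes containing the faces of the cubes selected in $E$. Whenever one of them divides the first set of a current cell, make the corresponding cut. Then do the same with the cubes selected in $F$ and the second sets.

Each resulting subset of $E$ either misses the selected cubes or lies in one of them. In the latter case it is the intersection of that cube with coordinate half-spaces, so it is a box. The same is true in $F$. Thus all but an arbitrarily small volume lies in cells that are pairs of boxes with parallel edges. It suffices to prove the lemma for such a pair.

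2. We use induction on $d$. For $d=1$ the pair is already rigid. For $d\ge2$, translate so that $E=\prod_j(0,a_j)$ and $F=\prod_j(0,a_j')$. Since $\prod_j a_j=\prod_j a_j'$, there is a vector $\omega$ with positive entries such that
\[
\omega_ja_j=\omega_{j+1}a'_{j+1}\qquad(j\text{ modulo }d).
\]
The function $x\cdot\omega$ then has the same distribution on $E$ and on $F$. Indeed, in both cases it is a sum of independent uniform variables on intervals $(0,\omega_ja_j)$, in a different order.

Repeat step 1 in coordinates whose last axis is parallel to $\omega$, making first the cuts along all grid hyperplanes normal to $\omega$ that meet $E$. Each of these cuts uses the same hyperplane in $E$ and in $F$, and all later cuts have normals in $\omega^\perp$. Hence all but an arbitrarily small volume lies in cells $(R\times I,R'\times I)$, where $I$ is an interval and $R,R'\subset\omega^\perp$ are boxes of equal $(d-1)$-volume. Apply the induction hypothesis to $(R,R')$ and take products with $I$.
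\end{proof}

\subsection{Insulating dissections}
From now on $Q=(-\frac12,\frac12)^d$. For a positive diagonal matrix $\Lambda$ with $\det\Lambda=1$, write $\Lambda_t=(1-t)I+t\Lambda$. The tube of $(Q,\Lambda Q)$ is $\Lambda_tQ$. If $\Lambda\ne I$, this tube has room for some vacuum. We arrange the vacuum so that it nearly disconnects the fluid from the boundary, in the sense of Dirichlet energy.

\begin{lemma}\label{l:insulate}
Let $\Lambda\ne I$, $0<\tau<\frac12$ and $\delta>0$. There are a dissection of $(Q,\Lambda Q)$, an open set $H\subset Q$, and a Lipschitz function $\chi\colon\R^d\to[0,1]$ with compact support in $Q$, such that no tube meets $\Lambda_tH$ for $\tau\le t\le1-\tau$, and
\begin{equation}\label{e:cap}
\int_{Q\setminus H}\bigl(|\nabla\chi|^2+(1-\chi)^2\bigr)\,dx\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Necessarily $d\ge2$. In this proof we translate $Q$ to $(0,1)^d$.

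1. \emph{One cut empties a corner.} The center $e$ of $Q$ is not parallel to $\Lambda e$. Choose $\omega$ with $\omega\cdot e>0>\omega\cdot\Lambda e$, and cut with fraction $\frac12$, that is, through $e$ and $\Lambda e$. Points of $Q$ near the origin belong to the first new cell, while points of $\Lambda Q$ near the origin belong to the second. All coordinates are positive, so for $\tau\le t\le1-\tau$ the point $x_t$ is near the origin only if both $x_0$ and $x_1$ are. Hence there is $\sigma\in(0,1)$ such that neither tube meets $\Lambda_t(0,\sigma)^d$ at these times.

Diagonal matrices commute with $\Lambda$. So for every box $R=\prod_j(a_j,a_j+l_j)$, one cut of $(R,\Lambda R)$ leaves $\Lambda_tR^\sigma$ empty, where $R^\sigma=\prod_j(a_j,a_j+\sigma l_j)$.

Suppose $Q$ is divided into boxes $R$ by successive cuts normal to the axes. The cells $(R,\Lambda R)$ form a dissection with tubes $\Lambda_tR$. After one more cut in each cell, no tube meets $\Lambda_tH$, where $H=\bigcup_R R^\sigma$. It remains to choose the boxes and $\chi$.

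2. \emph{Overlapping plates.} Let $\Sigma$ be the union of the $(d-2)$-dimensional faces of $Q$. A logarithmic cutoff in $\dist(\cdot,\Sigma)$ gives a Lipschitz function $\zeta$ with values in $[0,1]$ that vanishes within some distance $4s\in(0,1)$ of $\Sigma$ and satisfies
\[
\int_Q\bigl(|\nabla\zeta|^2+(1-\zeta)^2\bigr)\,dx\le\delta/4 .
\]
Choose $k_1,\dots,k_N\in\R^{d-1}$ so that the open sets $O_j=k_j+s\Z^{d-1}+(0,\sigma s)^{d-1}$ cover $\R^{d-1}$. Let $\{\theta_j\}$ be a smooth periodic partition of unity subordinate to this cover.

Let $0<h<s$. Cut off, one after another, $2d$ layers of thickness $h$ along the faces of $Q$. We describe the layer along the face $\mathsf F=\{x_d=0\}$, writing $x=(x',x_d)$; the others are treated in the same way. Slice it into $N$ sheets of thickness $h/N$, and cut the $j$th sheet along the grid $k_j+s\Z^{d-1}$ in the variable $x'$. Let $I_j$ be the lowest fraction $\sigma$ of the $x_d$-interval of the $j$th sheet. Let $\eta_j$ be a Lipschitz function that increases from $0$ to $1$ within a compact subinterval of $I_j$, and set
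\[
\chi_{\mathsf F}(x)=\sum_{j=1}^N\theta_j(x')\,\eta_j(x_d).
\]
This function vanishes near $\mathsf F$ and equals $1$ for $x_d\ge h$. Its $x'$-derivatives are bounded independently of $h$.

Suppose $\D_d\chi_{\mathsf F}(x)\ne0$ and $\zeta(x)\ne0$ at some $x\in Q$. Then $x\in O_j\times I_j$ for some $j$. Also $x'\in[2s,1-2s]^{d-1}$, because $x$ is far from $\Sigma$. So the grid box containing $x$ is not truncated by the sides of the layer, and $x\in H$.

Take $\chi=\zeta\prod_{\mathsf F}\chi_{\mathsf F}$ in $Q$, the product being over all faces, and $\chi=0$ outside $Q$. Let $Y$ be the union of the layers. Almost everywhere in $Q\setminus H$ we have
\[
|\nabla\chi|\le|\nabla\zeta|+C\one_Y,\qquad 1-\chi\le1-\zeta+\one_Y,
\]
with $C$ independent of $h$. Since $|Y|\le2dh$, \eqref{e:cap} holds for small $h$.
\end{proof}

\section{Euler sprays of rigid balls}\label{s:balls}

\begin{proof}[Proof of Theorem~\ref{t:balls}]
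Take a finitely supported $\nu\in\calP$ so close to $\mu_0$ that the square of the right side of \eqref{e:cost} is at most $d_W(\Omega_0,\Omega_1)^2+\eps$. The cells $(\Omega_0\cap W_y^0,\Omega_1\cap W_y^1)$ of its atoms are pairs of open sets. They exhaust both shapes up to null sets, and their tubes are disjoint by \eqref{e:sep}.

By Lemma~\ref{l:rigid}, dissect each cell so that at least half its volume lies in rigid cells. Set these aside. The other cells are again pairs of open sets, so we can repeat the process on them indefinitely. We obtain countably many rigid cells $(R_k,R_k+b_k)$ of total volume $m$, and the boxes $R_k+tb_k$ are pairwise disjoint for every $t\in[0,1]$.

By Vitali's covering theorem, almost all of $R_k$ is covered by disjoint closed balls contained in $R_k$. Give these balls the velocity $b_k$. Then (a) and (b) hold. The resulting coupling sends $E^0_y$ to $E_y^1$ for every atom $y$, so it belongs to $\Gamma(\nu)$, and \eqref{e:cost} gives (c).
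\end{proof}

\section{Generic generalized geodesics are incompressible potential flows}\label{s:generic}

\subsection{Two defects}
On the closed set of $\pi\in\Pi$ with $\rho_t^\pi\le1$ for all $t$, define
\begin{align*}
I(\pi)&=\sup_{0\le t\le1}\Bigl(m-\int(\rho_t^\pi)^2\,dx\Bigr),\\
J_\tau(\pi)&=\sup_{\tau\le t\le1-\tau}\ \inf_{\Phi\in C_c^\infty}\int|x_1-x_0-\nabla\Phi(x_t)|^2\,d\pi .
\end{align*}
Both are nonnegative and upper semicontinuous. To see the latter, note that $\int\rho^2=\sup_{h\in C_c}\int(2h\rho-h^2)$. Thus in each case the quantity under the supremum in $t$ is an infimum of continuous functions of $(\pi,t)$, and $t$ ranges over a compact set.

\begin{proposition}\label{p:dense}
Let $\nu$ be regular, and let $\Theta$ be $I$ or $J_\tau$, $0<\tau<\frac12$. There are $(\nu_n,\pi_n)\in\calZ$ with $\nu_n\to\nu$ and $\Theta(\pi_n)\to0$.
\end{proposition}

The proof occupies the rest of this section. We first deduce the theorems.

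\begin{proof}[Proof of Theorems~\ref{t:generic} and \ref{t:main}]
For $\delta>0$, the set $\{\nu\in\calP_0:\Theta(\pi_\nu)<\delta\}$ is relatively open in $\calP_0$ by Lemma~\ref{l:P0}. It is also dense. Indeed, regular measures are dense, and each pair $(\nu_n,\pi_n)$ in Proposition~\ref{p:dense} is a limit of pairs $(\nu',\pi_{\nu'})$ with $\nu'$ regular, to which upper semicontinuity applies. By Baire's theorem, the set of $\nu\in\calP_0$ with
\[
I(\pi_\nu)=0\qquad\text{and}\qquad J_{1/k}(\pi_\nu)=0\quad\text{for all integers }k\ge3
\]
is a dense $G_\delta$ in $\calP$.

For such $\nu$ put $S=S^\nu$. By Lemma~\ref{l:P0}, \eqref{e:gen} defines $\rho$ and a Borel field $v$. We have $0\le\rho_t\le1$ and $\int\rho_t(1-\rho_t)=0$, so $\rho_t$ is a characteristic function for every $t$. The vanishing of the $J_{1/k}$ is \eqref{e:tan}. For smooth compactly supported test functions $q$ and $\tilde v$,
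\begin{align*}
\frac{d}{dt}\int q(S_t,t)\,d\mu_0&=\int\rho\,(\D_tq+v\cdot\nabla q)\,dx,\\
\frac{d}{dt}\int(S-\id)\cdot\tilde v(S_t,t)\,d\mu_0&=\int\rho v\cdot(\D_t\tilde v+v\cdot\nabla\tilde v)\,dx .
\end{align*}
Integrating over $[0,1]$ gives the weak form of \eqref{e:euler} with $p=0$, including the endpoint terms. This proves Theorem~\ref{t:generic}. The action is $\int|S-\id|^2d\mu_0$, so Theorem~\ref{t:main} follows from \eqref{e:cost} on choosing $\nu$ close to $\mu_0$.
\end{proof}

\subsection{Splitting atoms}
Call an atom \emph{isolated} if it is an isolated point of the support.

\begin{lemma}\label{l:split}
Let $\nu\in\calP$, and let dissections be given for the cells of finitely many isolated atoms of $\nu$. There is $\pi$ with $(\nu,\pi)\in\calZ$ that respects all of them.
\end{lemma}

\begin{proof}
Consider first one cut, with normal $\omega$ and fraction $\theta$, of the cell of an isolated atom $y$. Let $\nu_s$ be obtained by moving the fraction $\theta$ of this atom to $y-s\omega$, $s>0$. As $s\to0$, the maps $G_i^{\nu_s}$ converge to $G_i^\nu$ in measure. Hence the cell of every other isolated atom converges in $L^1$ to its cell for $\nu$. Likewise, the union of the cells of $y-s\omega$ and $y$ converges to the old cell of $y$. By monotonicity of the Brenier maps, these two cells arise from their union by the cut with normal $\omega$ and fraction $\theta$. So they converge to the two cells of the given cut.

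By induction on the number of cuts, using the continuity of cuts and a diagonal argument, there are $\nu^k\to\nu$ such that each cell $(E,F)$ of the given dissections is the $L^1$ limit of cells $(E^k,F^k)$ of isolated atoms of $\nu^k$. Choose $(\nu^k,\pi^k)\in\calZ$, and let $\pi$ be a limit point of $\pi^k$. Then $(\nu,\pi)\in\calZ$. By \eqref{e:Z}, $\one_{E^k}(x_0)=\one_{F^k}(x_1)$ $\pi^k$-a.e., and \eqref{e:cont} lets us pass to the limit.
\end{proof}

\subsection{Collapsing a regular base to atoms}
Changing the base changes the Brenier maps everywhere. The next lemma controls this change on the scale of the individual cells, with no regularity assumption on the shapes.

\begin{lemma}\label{l:collapse}
Let $\nu$ be regular. There are numbers $r_n\to0$ and finite families $\calF_n$ of disjoint parallelepipeds $P=y_P+r_nB_PQ$, with $\nu(P)>0$ and with the matrices $B_P,B_P^{-1}$ uniformly bounded, that have the following property.

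Let $\nu_n$ be obtained from $\nu$ by concentrating the mass of each $P\in\calF_n$ at $y_P$, and let $(E_P^0,E_P^1)$ be the cell of this atom. Then $\nu$-a.e.\ $z$ lies in some $P=P_n(z)\in\calF_n$ for all large $n$, and every subsequence has a further subsequence along which
\begin{equation}\label{e:blowup}
r_n^{-1}B_P^T(E_P^0-b_n^0)\to Q,\qquad r_n^{-1}B_P^T(E_P^1-b_n^1)\to\Lambda Q\qquad\text{in }L^1 .
\end{equation}
Here $b_n^i=\nabla\varphi_i(z)+O(r_n)$, and $\Lambda$ is positive and diagonal, with $\det\Lambda=1$. Moreover $\Lambda=I$ only if $M_0(z)=M_1(z)$.
\end{lemma}

\begin{proof}
1. \emph{Choice of lattices.} Fix $\kappa>1$ and a small $\eta>0$. For good $z$ put
\[
D_i(z,y)=\varphi_i(y)-\varphi_i(z)-\nabla\varphi_i(z)\cdot(y-z)\ge0 .
\]
By \eqref{e:alex}, Egorov's theorem and inner regularity, the set of good points where $\kappa^{-1}I\le M_0,M_1\le\kappa I$ contains disjoint compact sets $K_1,\dots,K_N$, omitting $\nu$-mass at most $\eta$, with the following property. There are $r_0>0$ and matrices $A_0^k,A_1^k$, the values of $M_0,M_1$ at some point of that set, such that for $z\in K_k$ and $|y-z|\le r_0$,
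\begin{equation}\label{e:taylor}
|M_i(z)-A_i^k|\le\eta,\qquad
\bigl|D_i(z,y)-\tfrac12A_i^k(y-z)\cdot(y-z)\bigr|\le\eta|y-z|^2 .
\end{equation}
Choose $B_k$ with $B_k^TA_0^kB_k=I$ and $B_k^TA_1^kB_k$ diagonal. The diagonal entries lie in $[\kappa^{-2},\kappa^2]$. The matrices $B_k^{\pm1}$ are bounded in terms of the constant $c$ in the definition of regularity.

For small $r$, let $\calF$ consist of all tiles $P=rB_k(j+Q)$, $j\in\Z^d$, $1\le k\le N$, with $\nu(P\cap K_k)>0$. These are disjoint, since the $K_k$ are a positive distance apart. Let $g$ send each $P\in\calF$ to its center $y_P$ and fix all other points. Put $\nu'=g_\sharp\nu$ and $Y=\supp\nu'$.

Fix $i\in\{0,1\}$ and drop it from the notation. Let $G,G'$ be the Brenier maps from $\mu$ to $\nu,\nu'$, and let $E_P=\{G'=y_P\}$. In steps 2 and 3 we show that
\begin{equation}\label{e:mismatch}
\limsup_{r\to0}\sum_{P\in\calF}|E_P\,\triangle\,G^{-1}(P)|\le C\sqrt\eta .
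\end{equation}
There $C$ denotes constants that depend only on $\kappa$, $\nu$ and $d$, and $\eta$ is small in terms of these.

2. \emph{The nearest center.} Let $\ell$ be a large constant of the same kind as $C$. Call $z\in K_k$ \emph{surrounded} if it lies in a member of $\calF$, and every tile of the $k$th lattice whose closure meets $\overline{B(z,\ell r)}$ belongs to $\calF$. At a Lebesgue density point of $K_k$ the second condition holds for all small $r$. Also $\bigcup\calF$ lies within distance $Cr$ of the compact set $\bigcup_k K_k$. Hence the points of $\bigcup\calF$ that are not surrounded have $\nu$-mass $o(1)$ as $r\to0$.

Let $z=y_P+rB_ka$, $a\in Q$, be surrounded. We claim that
\begin{equation}\label{e:gap}
D(z,y)-D(z,y_P)\ge\bigl(\kappa^{-2}\dist(a,\D Q)-2\eta\ell^2\bigr)r^2
\qquad\text{for }y\in Y\setminus\{y_P\}.
\end{equation}
If $|y-z|\le\ell r$, then $y=y_P+rB_kj$ with $0\ne j\in\Z^d$. Let $\lambda_l$ be the diagonal entries of $B_k^TA^kB_k$. Then \eqref{e:gap} follows from \eqref{e:taylor} and
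\[
\tfrac12\sum_l\lambda_l\bigl((j_l-a_l)^2-a_l^2\bigr)\ge\kappa^{-2}\dist(a,\D Q).
\]
If $|y-z|>\ell r$, then convexity of $D(z,\cdot)$ and \eqref{e:taylor} give $D(z,y)\ge\ell^2r^2/(4\kappa)$. On the other hand $D(z,y_P)\le Cr^2$, with $C$ independent of $\ell$. So \eqref{e:gap} holds in this case too, once $\ell$ is large.

3. \emph{Comparison of two transports.} For a.e.\ $x$, the point $z=G(x)$ is good and $x=\nabla\varphi(z)$. For $y\in Y$ define
\[
\Delta(x,y)=D(z,y)-\inf_YD(z,\cdot)\ge0 .
\]
This equals $\varphi(y)-x\cdot y$ plus a function of $x$ alone. We bound $\Delta(x,g(z))$ in three cases.
\begin{itemize}
\item For a.e.\ $z\notin\bigcup\calF$ we have $g(z)=z\in Y$, so it is zero.
\item If $z$ is surrounded, it is at most $C\eta r^2$, by \eqref{e:gap}.
\item For any other $z\in P\in\calF$ it is at most $D(z,y_P)\le Cr^2$.
\end{itemize}
For the last bound, take $z'\in P\cap K_k$. The convex function $D(z',\cdot)$ lies between $0$ and $Cr^2$ on $B(z',2\ell r)$, so its gradient at $z$ is at most $Cr$ in norm. Since $D(z,\cdot)$ is $D(z',\cdot)$ minus its tangent plane at $z$, the bound follows.

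Both $G'$ and $g\circ G$ push $\mu$ to $\nu'$, and $\varphi\in L^1(\nu')$. The optimality of $G'$ therefore gives
\[
\int\Delta(x,G'(x))\,d\mu\le\int\Delta(x,g(G(x)))\,d\mu\le\bigl(C\eta+o(1)\bigr)r^2 .
\]
If $z=G(x)\in P$ is surrounded, $\dist(a,\D Q)\ge\sqrt\eta$, and $G'(x)\ne y_P$, then \eqref{e:gap} gives $\Delta(x,G'(x))\ge\frac12\kappa^{-2}\sqrt\eta\,r^2$. Such $x$ thus have measure at most $C\sqrt\eta+o(1)$. The points of $\bigcup\calF$ with $\dist(a,\D Q)<\sqrt\eta$ also have $\nu$-mass at most $C\sqrt\eta+o(1)$, because $f$ is bounded and $|\bigcup_k K_k|\le\kappa^dm$. So $\sum_P|G^{-1}(P)\setminus E_P|\le C\sqrt\eta+o(1)$. Since $|E_P|=\nu(P)=|G^{-1}(P)|$, this proves \eqref{e:mismatch}.

4. \emph{Passage to the limit.} For each $n$ choose $\kappa$, then $\eta\le1/n$ and the sets $K_k$, then $r=r_n\le1/n$, so that $\nu(\R^d\setminus\bigcup_k K_k)\le2^{-n}$ and the sum in \eqref{e:mismatch} is at most $4^{-n}$ for both values of $i$. Let $\calF_n$ be the resulting family. By the Borel--Cantelli lemma, for $\nu$-a.e.\ $z$ and all large $n$, the point $z$ lies in $K_k\cap P$ for some $k$ and some $P\in\calF_n$, with
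\[
|E_P^i\,\triangle\,G_i^{-1}(P)|\le2^{-n}\nu(P),\qquad i=0,1 .
\]
Up to a null set, $G_i^{-1}(P)\subset\D\varphi_i(P)$. By \eqref{e:alex}, this set lies within distance $o(r_n)$ of
\[
b_n^i+r_nM_i(z)B_PQ,\qquad b_n^i=\nabla\varphi_i(z)+M_i(z)(y_P-z).
\]
The latter has volume $f(z)|P|$ by \eqref{e:MA}, while $|G_i^{-1}(P)|=\nu(P)=(f(z)+o(1))|P|$. Hence it differs from $E^i_P$ by a set of volume $o(r_n^d)$.

Pass to a subsequence along which $B_P\to B$. By \eqref{e:taylor}, $B^TM_0(z)B=I$ and $\Lambda=B^TM_1(z)B$ is diagonal. This gives \eqref{e:blowup}, and $\det\Lambda=1$ by \eqref{e:MA}.
\end{proof}

\subsection{Estimates in a single cell}
Fix a regular $\nu$ and $\tau\in(0,\frac12)$. Let $u_t$ be as in Lemma~\ref{l:regular}, with $|\nabla u_t|\le L$ for $\tau\le t\le1-\tau$. Use the notation of Lemma~\ref{l:collapse}. Each $y_P$ is an isolated atom of $\nu_n$. We write $W_P^i$ and $W_P(t)$ for the convex sets attached to it in Section~\ref{s:prelim}.

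Given a dissection of $(E_P^0,E_P^1)$, call a coupling $\gamma$ of these two sets \emph{admissible} if it respects the dissection and $\rho_t^\gamma\le1$ for all $t$. We define two numbers for each $P\in\calF_n$.

Let $\alpha(P)$ be the infimum of the $a\ge0$ for which there is a dissection such that every admissible $\gamma$ satisfies
\begin{equation}\label{e:alpha}
\int(\rho_t^\gamma)^2\,dx\ge(1-a)\,\nu(P),\qquad0\le t\le1 .
\end{equation}
Let $\beta(P)$ be the infimum of the $b\ge0$ for which there are a dissection and Lipschitz fields $w_t$, each equal to $u_t$ outside a compact subset of $W_P(t)$, such that every admissible $\gamma$ satisfies
\begin{equation}\label{e:beta}
\int\bigl(|\nabla w_t|^2+|w_t-u_t|^2\bigr)\rho_t^\gamma\,dx\le b\,\nu(P),\qquad\tau\le t\le1-\tau .
\end{equation}
Clearly $\alpha\le1$, and the choice $w_t=u_t$ shows that $\beta\le L^2$.

\begin{lemma}\label{l:local}
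As $n\to\infty$, $\sum_{P\in\calF_n}\bigl(\alpha(P)+\beta(P)\bigr)\nu(P)\to0$.
\end{lemma}

\begin{proof}
By dominated convergence, it suffices to show that $\alpha(P_n(z))$ and $\beta(P_n(z))$ tend to zero along any subsequence for which \eqref{e:blowup} holds at a good point $z$. At time $t$ we use the coordinate
\[
\xi=r_n^{-1}B_P^T\bigl(x-(1-t)b_n^0-tb_n^1\bigr).
\]
In these coordinates the cell tends to $(Q,\Lambda Q)$, particles still move linearly, and the density $\tilde\rho_t$ of an admissible coupling is still at most $1$. Its total mass tends to $1$.

Given a \emph{model} dissection of $(Q,\Lambda Q)$, dissect the rescaled cell using the same normals and fractions. By continuity of cuts, every rescaled admissible coupling gives mass $|E|+o(1)$ to $E\times F$, for each model cell $(E,F)$. Here and below, $o(1)$ is uniform in the coupling and in $t$. Let $\delta>0$.

To estimate $\alpha$, take the model from Lemma~\ref{l:rigid}. The union $U_t$ of the tubes of its rigid cells has constant volume, at least $1-\delta$, and $\int_{U_t}\tilde\rho_t\ge|U_t|-o(1)$. The Cauchy--Schwarz inequality gives $\int\tilde\rho_t^2\ge1-\delta-o(1)$. Hence $\limsup\alpha(P_n(z))\le\delta$.

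To estimate $\beta$ when $\Lambda\ne I$, take the model and the function $\chi$ from Lemma~\ref{l:insulate}. When $\Lambda=I$, make no cuts, and take any Lipschitz $\chi$ with values in $[0,1]$, compactly supported in $Q$, with $\int_Q(1-\chi)^2\le\delta$. In both cases put
\[
\chi_t=\chi(\Lambda_t^{-1}\xi),\qquad c_t=u_t(\nabla\varphi_t(z)),\qquad w_t=u_t+\chi_t\,(c_t-u_t).
\]
In rescaled coordinates, $W_P^0$ is convex and contains all of $Q$ except a set of volume $o(1)$. So it eventually contains $\supp\chi$. Likewise $W_P^1$ eventually contains $\Lambda\supp\chi$. Hence $\supp\chi_t\subset W_P(t)$, as required.

Below, $C$ may depend on $z$, $\Lambda$ and $L$, but not on $\delta$ or $n$. On $\supp\chi_t$ we have $|x-\nabla\varphi_t(z)|\le Cr_n$, so $|c_t-u_t|\le Cr_n$ there. Thus $|w_t-u_t|\le Cr_n$, and
\begin{equation}\label{e:gradw}
|\nabla w_t|\le L(1-\chi_t)+Cr_n^{-1}|c_t-u_t|\,|\nabla_\xi\chi_t| .
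\end{equation}
If $\Lambda\ne I$, then all but $o(1)$ of the mass of $\tilde\rho_t$ lies in $\Lambda_t(Q\setminus H)$. So \eqref{e:cap} and \eqref{e:gradw} give $\int|\nabla w_t|^2\tilde\rho_t\,d\xi\le C\delta+o(1)$. If $\Lambda=I$, then $M_0(z)=M_1(z)$. By Lemma~\ref{l:regular}(c) the last term in \eqref{e:gradw} tends to zero uniformly, and the same bound holds. Hence $\limsup\beta(P_n(z))\le C\delta$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:dense}}
The measures $\nu_n$ of Lemma~\ref{l:collapse} converge to $\nu$, since no mass is moved farther than $Cr_n$. Also $\nu(\bigcup\calF_n)\to m$.

For $\Theta=I$, choose in each cell a dissection for which \eqref{e:alpha} holds with $a=\alpha(P)+1/n$. Lemma~\ref{l:split} provides $(\nu_n,\pi_n)\in\calZ$ respecting these dissections. By \eqref{e:Z}, the restriction $\gamma_P$ of $\pi_n$ to each cell is admissible. Therefore, uniformly in $t$,
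\[
\int(\rho_t^{\pi_n})^2\,dx\ge\sum_P\int(\rho_t^{\gamma_P})^2\,dx\ge\sum_P\bigl(1-\alpha(P)-1/n\bigr)\nu(P)\longrightarrow m .
\]

For $\Theta=J_\tau$, choose dissections and fields for which \eqref{e:beta} holds with $b=\beta(P)+1/n$, and again take $\pi_n$ from Lemma~\ref{l:split}. The sets $W_P(t)$ are disjoint. So we may define a Lipschitz field $w_t^n$ that equals the chosen field in each $W_P(t)$ and equals $u_t$ elsewhere. By \eqref{e:sep}, the mass in $W_P(t)$ comes only from the cell of $P$, and that cell has no mass elsewhere. Hence
\[
\int\bigl(|\nabla w_t^n|^2+|w_t^n-u_t|^2\bigr)\rho_t^{\pi_n}dx
\le\sum_P\bigl(\beta(P)+1/n\bigr)\nu(P)+L^2\,\nu\Bigl(\R^d\setminus\bigcup\calF_n\Bigr)\longrightarrow0 .
\]
This and the limits below are uniform for $\tau\le t\le1-\tau$.

Write $V=x_1-x_0$, and let $\|\cdot\|$ be the norm in $L^2(\pi_n)$. Since $\Gamma$ has closed graph and $\Gamma(\nu)=\{\pi_\nu\}$, we have $d_W(\pi_n,\pi_\nu)\to0$. The function $V-u_t(x_t)$ is uniformly Lipschitz and vanishes $\pi_\nu$-a.e., so $\|V-u_t(x_t)\|\to0$. We conclude that
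\begin{equation}\label{e:w}
\|w_t^n(x_t)-V\|\to0,\qquad\|\nabla w_t^n(x_t)\|\to0 .
\end{equation}

A field $w$ with small derivative is close to the gradient of $x\cdot w(x)$. To use this, let $\zeta_R$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $B(0,R)$ and supported in $B(0,2R)$, with $|x||\nabla\zeta_R|\le C$. Put $\Phi=\zeta_R\,x\cdot w_t^n$. Then
\[
\nabla\Phi=\zeta_Rw_t^n+\zeta_R(\nabla w_t^n)^Tx+(x\cdot w_t^n)\nabla\zeta_R ,
\]
and so
\[
\|\nabla\Phi(x_t)-V\|\le C\|w_t^n(x_t)-V\|+2R\|\nabla w_t^n(x_t)\|+C\|V\one_{\{|x_t|\ge R\}}\| .
\]
The function $\Phi$ is Lipschitz with compact support, and $\rho_t^{\pi_n}\le1$. By mollification, it may be used in the infimum that defines $J_\tau$. The square of the last norm is at most $4\sum_i\int_{|x|\ge R}|x|^2d\mu_i$. Letting $n\to\infty$ and using \eqref{e:w}, and then letting $R\to\infty$, we obtain $J_\tau(\pi_n)\to0$. \qed

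\section{Geodesics without volume constraint}\label{s:vol}

\begin{proof}[Proof of Corollary~\ref{c:vol}]
Let $a=(|\Omega_1|/|\Omega_0|)^{1/d}$. By Theorem~\ref{t:main}, some map $S$ generates a pressureless geodesic from $\Omega_0$ to $a^{-1}\Omega_1$ with arbitrarily small excess action. Denote its shapes by $\Omega'_s$ and its velocity by $v'_s$. With $\sigma=1-t+ta$ and $s=ta/\sigma$, we have
\[
(1-t)\id+t\,aS=\sigma S_s .
\]
This map is injective off a fixed null set, and it pushes $\calU_{\Omega_0}$ to the uniform measure on $\Omega_t=\sigma\Omega'_s$. The particles move at constant velocity, so \eqref{e:euler} holds with $p=0$, as in Section~\ref{s:generic}. From the identity
\[
aS-\id=(a-1)S_s+\bigl(a-(a-1)s\bigr)(S-\id)
\]
we see that $v_t(x)$ is a linear combination of $x$ and $v_s'(x/\sigma)$. For $0<t<1$ both fields belong to $\Tan(\calU_{\Omega_t})$.

Finally, for all couplings $\pi$ of $\Omega_0$ and $a^{-1}\Omega_1$, the integrals $\int|ax_1-x_0|^2d\pi$ and $a\int|x_1-x_0|^2d\pi$ differ by the same constant. Hence the excess of the new action over $d_W(\calU_{\Omega_0},\calU_{\Omega_1})^2$ is $a/|\Omega_0|$ times the excess for $S$, and it can be made smaller than $\eps$.
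\end{proof}

\end{document}
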